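\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Cone}{Cone}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
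\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf Generators and the Stability of Gorenstein Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C$ be an additive subcategory of an abelian category. Huang proved that the Gorenstein category $\G(\C)$ satisfies $\G(\G(\C))=\G(\C)$ and is closed under direct summands. We extend this theorem without any orthogonality assumption. Every complex in $\G(\C)$, exact or not, can be replaced by a complex in $\C$ with the same exactness properties and the same image in a given degree. The category $\G(\C)$ inherits from $\C$ closure under extensions, under kernels of epimorphisms and under cokernels of monomorphisms. Our main result computes $\G(\C)$, up to direct summands, from any generator for $\C$ that is compatible with pull-backs; Huang's equality is a special case. If $\C$ is closed under extensions and direct summands and covers exist, then $\G(\C)$ is determined by the Ext-orthogonal core of $\C$. This yields the Gorenstein category of the flat modules over every commutative Noetherian ring. Examples show that the restrictions in these structure theorems cannot be dropped.
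\end{abstract}

\section{Introduction}

The modules of G-dimension zero of Auslander and Bridger \cite{AB}, and the Gorenstein projective and injective modules of Enochs and Jenda \cite{EJ1}, are all cycles of doubly infinite exact complexes that stay exact under suitable Hom functors. Sather-Wagstaff, Sharif and White \cite{SSW} made this construction for an arbitrary additive subcategory $\C$ of an abelian category $\A$. The resulting \emph{Gorenstein category} $\G(\C)$ consists of the cycles of those exact complexes in $\C$ which are $\Hom_\A(\C,-)$-exact and $\Hom_\A(-,\C)$-exact. Their main results assume that $\C$ is self-orthogonal, and in \cite[Question 5.8]{SSW} they asked what happens in general. Huang settled the stability part of that question.

\begin{theorem}[{\cite[Theorem 1.4]{Hu}}]\label{huang}
For every additive subcategory $\C$ of $\A$, one has $\G(\G(\C))=\G(\C)$, and $\G(\C)$ is closed under direct summands.
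\end{theorem}

Kong and Zhang \cite[Theorem 3.1]{KZ} sharpened the first assertion: an exact complex in $\G(\C)$ has its cycles in $\G(\C)$ as soon as it is $\Hom_\A(\C,-)$-exact and $\Hom_\A(-,\C)$-exact. Hu, Zhang and Zhou \cite{HZZ} carried Theorem \ref{huang} over to extriangulated categories, and variants of the construction were studied in \cite{BGO,CET,SZH,Y}.

Question 5.8 of \cite{SSW} also asks about closure under extensions, kernels of epimorphisms and cokernels of monomorphisms. For self-orthogonal $\C$ these properties pass from $\C$ to $\G(\C)$ \cite[Corollary 4.5 and Theorem 4.12]{SSW}. Song, Zhao and Huang \cite[Example 3.5]{SZH} showed that $\G(\C)$ can fail to have them, but in their examples $\C$ already fails to have them. These results suggest the following.

\begin{question}
Let $\C$ be an additive subcategory, not necessarily self-orthogonal.

(1) What remains of stability when the exactness conditions are dropped?

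(2) Does $\G(\C)$ inherit the closure properties of $\C$?

(3) Theorem \ref{huang} computes $\G(\C)$ when $\C$ has the form $\G(\W)$. Can $\G(\C)$ be computed from a subcategory $\W$ of $\C$ in other cases?
\end{question}

We answer these three questions. The paper is arranged as follows.

Section 2 fixes the notation and collects a few basic facts.

Section 3 deals with the first two questions. The following result contains Theorem \ref{huang} and the theorem of Kong and Zhang, and puts no condition on the complex.

\begin{theorem}\label{A}
For every complex $X$ in $\G(\C)$ there is a complex $Y$ in $\C$ such that $\Img d_0^Y\cong\Img d_0^X$, and such that $FX$ and $FY$ have isomorphic homology whenever $F$ is the identity functor, $\Hom_\A(C,-)$ or $\Hom_\A(-,C)$ with $C\in\C$.
\end{theorem}

We then show that the closure properties can be tested on $\C$.

\begin{theorem}\label{B}
The category $\G(\C)$ is closed under extensions if and only if it contains all extensions of objects of $\C$ by objects of $\C$. The analogous statements hold for kernels of epimorphisms and for cokernels of monomorphisms. In particular, each of these three properties passes from $\C$ to $\G(\C)$.
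\end{theorem}

Section 4 contains the main result. We call $\W\subseteq\C$ a \emph{pull-back generator} for $\C$ if each object of $\C$ receives an epimorphism from an object of $\W$ whose pull-backs along morphisms of $\C$ stay in $\C$. This holds when $\C=\G(\W)$. It also holds for \emph{every} generator $\W$ when $\C$ is closed under extensions. We write $\G_\C(\W)$ for the cycles of those complete $\C$-resolutions whose terms lie in $\W$; thus $\G_\C(\W)\subseteq\G(\W)$.

\begin{theorem}\label{C}
Let $\W$ be a pull-back generator for $\C$.

{\rm(1)} If $T$ is a $\Hom_\A(-,\C)$-exact complex in $\C$, then $T\oplus\Sigma T$ is homotopy equivalent to a complex in $\W$.

{\rm(2)} $\G(\C)=\add\bigl(\C\oplus\G_\C(\W)\bigr)$.

{\rm(3)} If $\C$ is closed under direct summands and contains $\G(\W)$, then $\G(\C)=\C$.
\end{theorem}

Huang's equality is the case $\C=\G(\W)$ of (3). The earlier comparisons of $\G(\C)$ with $\G(\W)$, namely \cite[Theorem 4.9]{SSW} and \cite[Corollary 4.5]{Hu}, need $\W$ both to resolve and to coresolve the objects of $\C$. Theorem \ref{C} needs one side only, and so applies to all resolving subcategories.

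In Section 5 we ask for the best possible form of (2): a direct sum decomposition in which $\W$ is replaced by the \emph{core}
$$\omega(\C)=\{W\in\C\mid \Ext^1_\A(W,\C)=0=\Ext^1_\A(\C,W)\}.$$

\begin{theorem}\label{D}
Let $\C$ be closed under extensions and direct summands. If every object of $\G(\C)$ has a $\C$-cover, then
$$\G(\C)=\C\oplus\G_\C(\omega(\C)).$$
Without the assumption on covers this can fail, even up to direct summands.
\end{theorem}

Covers exist, for instance, when $\C$ is a class of modules closed under direct limits. For the class $\F$ of flat modules over a connected commutative Noetherian ring $R$ we obtain a complete answer (Theorem \ref{flat}). One has $\G(\F)=\F$ unless $R$ is a complete local ring. If $R$ is complete local and not Artinian, then $\G(\F)$ consists of the direct sums of a flat module and a finitely generated module of G-dimension zero. If $R$ is Artinian, then $\G(\F)$ is the class of Gorenstein projective modules.

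\section{Preliminaries}

We fix an abelian category $\A$. A subcategory is always full and closed under isomorphisms and finite direct sums, and $\C$ denotes such a subcategory. For subcategories $\X$ and $\Y$, the objects isomorphic to some $X\oplus Y$ with $X\in\X$ and $Y\in\Y$ form $\X\oplus\Y$. The direct summands of objects of $\X$ form $\add\X$.

Complexes have differentials $d_n\colon X_n\to X_{n-1}$ and cycles $Z_n(X)=\Ker d_n$. The shift $\Sigma X$ has terms $(\Sigma X)_n=X_{n-1}$ and differential $-d$. A complex \emph{in} $\C$ is one whose terms lie in $\C$. We use elements as a shorthand for matrices of morphisms.

\begin{definition}[\cite{SSW,KZ}]
A complex $X$ is \emph{$\Hom_\A(\C,-)$-exact} if $\Hom_\A(C,X)$ is exact for all $C\in\C$, and \emph{$\Hom_\A(-,\C)$-exact} if $\Hom_\A(X,C)$ is exact for all $C\in\C$. Neither condition requires $X$ to be exact. If both hold, $X$ is \emph{$\C$-biexact}. A \emph{complete $\C$-resolution} is an exact $\C$-biexact complex in $\C$, and $\G(\C)$ consists of the objects isomorphic to a cycle of such a complex.

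For $\W\subseteq\C$, the subcategory $\G_\C(\W)$ consists of the objects isomorphic to a cycle of a complete $\C$-resolution with all terms in $\W$.
\end{definition}

Clearly $\C\subseteq\G(\C)$ and $\G_\C(\W)\subseteq\G(\C)\cap\G(\W)$. An exact complex $X$ is $\C$-biexact if and only if all the sequences $0\to Z_n(X)\to X_n\to Z_{n-1}(X)\to0$ are. Hence each $M\in\G(\C)$ fits into $\C$-biexact exact sequences
\begin{equation}\label{std}
0\to M'\to C\to M\to0\quad\text{and}\quad 0\to M\to C'\to M''\to0
\end{equation}
with $C,C'\in\C$ and $M',M''\in\G(\C)$.

We use the following horseshoe lemma.

\begin{lemma}[{\cite[Proposition 4.4]{SSW}}]\label{horse}
If $0\to L\to M\to N\to0$ is exact and $\C$-biexact, and $L,N\in\G(\C)$, then $M\in\G(\C)$.
\end{lemma}

The next fact is also known; see \cite[Lemma 2.4]{Hu} and \cite[Lemma 3.2]{KZ}.

\begin{lemma}\label{pb}
Pull-backs and push-outs of $\C$-biexact short exact sequences are $\C$-biexact.
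\end{lemma}

\begin{proof}
Let $0\to L\to M'\to N'\to0$ be the pull-back of a $\C$-biexact sequence $0\to L\to M\to N\to0$ along $g\colon N'\to N$, and let $C\in\C$. Given $c\colon C\to N'$, the morphism $gc$ lifts to $M$, so $c$ lifts to $M'$. A morphism $L\to C$ extends to $M$, and hence to $M'$ by composition with $M'\to M$. The case of push-outs is dual.
\end{proof}

Recall that $\W\subseteq\C$ is a \emph{generator} for $\C$ if each $C\in\C$ admits an exact sequence $0\to K\to W\to C\to0$ with $W\in\W$ and $K\in\C$. \emph{Cogenerators} are defined dually.

\begin{definition}\label{pbgen}
A subcategory $\W\subseteq\C$ is a \emph{pull-back generator} for $\C$ if each $C\in\C$ admits an epimorphism $W\to C$ with $W\in\W$ such that $W\times_CC'\in\C$ for every morphism $C'\to C$ with $C'\in\C$. The dual notion is that of a \emph{push-out cogenerator}.
\end{definition}

Taking $C'=0$ shows that a pull-back generator is a generator.

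\begin{lemma}\label{gens}
{\rm(1)} If $\C$ is closed under extensions, then every generator for $\C$ is a pull-back generator, and every cogenerator is a push-out cogenerator.

{\rm(2)} Every subcategory $\C$ is a pull-back generator and a push-out cogenerator for $\G(\C)$.
\end{lemma}

\begin{proof}
The pull-back of $0\to K\to W\to C\to0$ along $C'\to C$ is an exact sequence $0\to K\to W\times_CC'\to C'\to0$. This gives (1) for generators. For (2), pull back the first sequence in (\ref{std}) and apply Lemmas \ref{pb} and \ref{horse}. The remaining assertions are dual.
\end{proof}

A morphism $\gamma\colon C\to M$ with $C\in\C$ is a \emph{$\C$-precover} if every morphism from an object of $\C$ to $M$ factors through it. It is \emph{right minimal} if every endomorphism $h$ of $C$ with $\gamma h=\gamma$ is invertible. A \emph{$\C$-cover} is a right minimal $\C$-precover, and \emph{$\C$-envelopes} are defined dually.

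\section{Stability and closure properties}

Call an additive functor from $\A$ or $\A^{op}$ to an abelian category \emph{admissible} if it is exact on every $\C$-biexact short exact sequence with terms in $\G(\C)$. The identity functor is admissible, and so are $\Hom_\A(C,-)$ and $\Hom_\A(-,C)$ for $C\in\C$. Another example is $\Hom_\A(-,A)$ for any $A$ with $\Ext^1_\A(\G(\C),A)=0$.

The following lemma applies to arbitrary complexes the pull-back construction that \cite[Proposition 5.1]{Hu} uses for exact sequences.

\begin{lemma}\label{replace}
Let $X$ be a complex in $\G(\C)$ and let $n\in\mathbb Z$.

{\rm(1)} There are a complex $X'$ in $\G(\C)$ with $X'_n\in\C$ and a degreewise epic chain map $\varphi\colon X'\to X$ which is the identity outside the degrees $n$ and $n+1$.

{\rm(2)} There are a complex $X'$ in $\G(\C)$ with $X'_n\in\C$ and a degreewise monic chain map $\varphi\colon X\to X'$ which is the identity outside the degrees $n$ and $n-1$.

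In both cases $\varphi$ can be chosen so that $F\varphi$ is a quasi-isomorphism for every admissible $F$.
\end{lemma}

\begin{proof}
By duality it suffices to treat (1). Choose a $\C$-biexact exact sequence $0\to K\to C\xrightarrow{p}X_n\to0$ with $C\in\C$ and $K\in\G(\C)$. Let $L=X_{n+1}\times_{X_n}C$, with projections $q\colon L\to X_{n+1}$ and $r\colon L\to C$. The sequence $0\to K\to L\xrightarrow{q}X_{n+1}\to0$ is $\C$-biexact by Lemma \ref{pb}, so $L\in\G(\C)$ by Lemma \ref{horse}. Let $X'$ be the complex
$$\cdots\to X_{n+2}\xrightarrow{(d_{n+2},0)}L\xrightarrow{r}C\xrightarrow{d_np}X_{n-1}\to\cdots,$$
and put $\varphi_{n+1}=q$ and $\varphi_n=p$. The kernel of $\varphi$ is the contractible complex $K\xrightarrow{1}K$. In each degree, $0\to\Ker\varphi\to X'\to X\to0$ is $\C$-biexact with terms in $\G(\C)$. An admissible functor therefore turns it into a short exact sequence of complexes in which $F(\Ker\varphi)$ is contractible.
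\end{proof}

The next result contains Theorem \ref{A}.

\begin{theorem}\label{univ}
For every complex $X$ in $\G(\C)$ there is a complex $Y$ in $\C$ such that $\Img d_0^Y\cong\Img d_0^X$, and such that $FX$ and $FY$ have isomorphic homology in every degree for every admissible $F$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{replace}(1) successively for $n=0,1,2,\dots$. Each term is changed at most twice. So the process yields a complex $X'$ in $\G(\C)$ and a degreewise epic chain map $\varphi\colon X'\to X$, with $X'_n\in\C$ for $n\ge0$ and $\varphi_n=1$ for $n<0$. Homology in a given degree involves only three terms, and these are constant after finitely many steps. Hence $F\varphi$ is a quasi-isomorphism for admissible $F$. The morphism $d_0^{X'}=d_0^X\varphi_0$ has the same image as $d_0^X$.

Now apply Lemma \ref{replace}(2) to $X'$ for $n=-1,-2,\dots$. In the same way we get a complex $Y$ in $\C$ and a degreewise monic chain map $\psi\colon X'\to Y$, with $\psi_n=1$ for $n\ge0$ and $F\psi$ a quasi-isomorphism. Finally, the image of $d_0^Y=\psi_{-1}d_0^{X'}$ is isomorphic to that of $d_0^{X'}$.
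\end{proof}

For subcategories $\X$, $\Y$ and $\D$, let $\Z_{\X,\Y}(\D)$ consist of the objects isomorphic to a cycle of an exact complex in $\D$ that is $\Hom_\A(\X,-)$-exact and $\Hom_\A(-,\Y)$-exact. Theorem \ref{univ} gives the following at once.

\begin{corollary}\label{XY}
For all subcategories $\X$ and $\Y$ of $\C$, possibly zero, we have
$$\Z_{\X,\Y}(\G(\C))=\Z_{\X,\Y}(\C).$$
\end{corollary}

The case $\X=\Y=\C$ is \cite[Theorem 3.1]{KZ}. The case $\X=\Y=0$ says that exact complexes in $\G(\C)$ and exact complexes in $\C$ have the same cycles. For projective modules this implies \cite[Proposition 3]{EFI}.

We also recover the results of \cite[Theorems 4.1 and 4.6(2), Proposition 4.7(5)]{Hu}, which we need below.

\begin{corollary}\label{known}
{\rm(1)} $\G(\G(\C))=\G(\C)$, and $\G(\C)$ is closed under direct summands.

{\rm(2)} If two terms of a $\C$-biexact short exact sequence lie in $\G(\C)$, then so does the third.
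\end{corollary}

\begin{proof}
(1) We have $\G(\G(\C))\subseteq\Z_{\C,\C}(\G(\C))=\G(\C)$, and the other inclusion is clear. If $\epsilon$ is an idempotent endomorphism of $M\in\G(\C)$, then $\Img\epsilon$ is a cycle of the contractible complex
\begin{equation}\label{swindle}
\cdots\to M\xrightarrow{\epsilon}M\xrightarrow{1-\epsilon}M\xrightarrow{\epsilon}M\to\cdots .
\end{equation}
So $\Img\epsilon\in\Z_{\C,\C}(\G(\C))=\G(\C)$.

(2) Let the sequence be $0\to L\to M\to N\to0$. By Lemma \ref{horse} and duality we may assume $M,N\in\G(\C)$. Choose $C\to N$ as in (\ref{std}). Then $M\times_NC\in\G(\C)$ by Lemma \ref{gens}(2) and its proof. Since $C\to N$ lifts to $M$, we have $M\times_NC\cong L\oplus C$. Now apply (1).
\end{proof}

In Corollary \ref{XY} the terms cannot be allowed to lie in the larger category $\Z_{\X,\Y}(\C)$.

\begin{example}
Let $k$ be a field, $R=k[x,y]/(x,y)^2$ with maximal ideal $\m$, and $\C$ the category of free $R$-modules. Put $\D=\Z_{\C,0}(\C)$ and $V=k^{(\mathbb N)}$. There is an exact sequence $0\to V\to R^{(\mathbb N)}\to V\to0$, so $V\in\D$. Hence $k\in\Z_{\C,0}(\D)$ by (\ref{swindle}).

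Suppose that $k\in\D$. Then there is an exact sequence $0\to k\to P\to N\to0$ with $P$ free and $N$ a submodule of a free module. Since $\m^2=0$, the module $N$ is the direct sum of a free module and some $k^{(I)}$. By Schanuel's lemma, $k$ and $k^{(I)}\oplus k^{(I)}$ become isomorphic after adding free modules. Comparing the dimensions of $\operatorname{Soc}(-)/\m(-)$ gives $1=2|I|$, which is absurd. Thus both parts of Theorem \ref{huang} fail for the construction $\Z_{\C,0}$.
\end{example}

We now prove Theorem \ref{B}.

\begin{theorem}\label{closure}
{\rm(1)} $\G(\C)$ is closed under extensions if and only if $E\in\G(\C)$ for every exact sequence $0\to C\to E\to C'\to0$ with $C,C'\in\C$.

{\rm(2)} $\G(\C)$ is closed under kernels of epimorphisms if and only if it contains the kernel of every epimorphism between objects of $\C$.

{\rm(3)} $\G(\C)$ is closed under cokernels of monomorphisms if and only if it contains the cokernel of every monomorphism between objects of $\C$.
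\end{theorem}

\begin{proof}
The conditions are necessary because $\C\subseteq\G(\C)$. We prove sufficiency in (1) and (2); part (3) is dual to (2).

(1) Let $0\to M\to E\to N\to0$ be exact with $M,N\in\G(\C)$. Choose sequences
$$0\to M\to C\to M''\to0\quad\text{and}\quad0\to N'\to C'\to N\to0$$
as in (\ref{std}). The push-out $E_1$ of $M\to E$ and $M\to C$ fits into exact sequences
$$0\to C\to E_1\to N\to0\quad\text{and}\quad0\to E\to E_1\to M''\to0.$$
The pull-back $E_2=E_1\times_NC'$ fits into exact sequences
$$0\to C\to E_2\to C'\to0\quad\text{and}\quad0\to N'\to E_2\to E_1\to0.$$
In each of the last two displays the right-hand sequence is $\C$-biexact, by Lemma \ref{pb}. By assumption $E_2\in\G(\C)$. Corollary \ref{known}(2) gives first $E_1\in\G(\C)$ and then $E\in\G(\C)$.

(2) Let $0\to K\to M\to N\to0$ be exact with $M,N\in\G(\C)$, and choose $C'\to N$ as above. Then $M_1=M\times_NC'$ lies in $\G(\C)$, and there is an exact sequence $0\to K\to M_1\to C'\to0$. Choose a sequence $0\to L\to C\to M_1\to0$ as in (\ref{std}). Its pull-back along $K\to M_1$ is a $\C$-biexact sequence $0\to L\to K_1\to K\to0$. Here $K_1$ is the kernel of the epimorphism $C\to M_1\to C'$, so $K_1\in\G(\C)$ by assumption. Hence $K\in\G(\C)$ by Corollary \ref{known}(2).
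\end{proof}

Lemma \ref{replace} also removes self-orthogonality from the equivalence of (1)--(4) in \cite[Theorem 5.8]{Hu}.

\begin{corollary}
Let $0\to G_n\to\cdots\to G_0\to M\to0$ be exact with all $G_i\in\G(\C)$, and let $0\le t\le n$. Then there is an exact sequence $0\to X_n\to\cdots\to X_0\to M\to0$ with $X_t\in\G(\C)$ and $X_i\in\C$ for $i\ne t$.
\end{corollary}

\begin{proof}
Start from the complex $G_n\to\cdots\to G_0$. Apply Lemma \ref{replace}(1) in the degrees $0,\dots,t-1$, and then Lemma \ref{replace}(2) in the degrees $n,n-1,\dots,t+1$. The complex remains concentrated in the degrees $0,\dots,n$, and its homology does not change.
\end{proof}

\section{Reduction to a generator}

In this section we prove Theorem \ref{C}. The key point is that the identity of a $\Hom_\A(-,\C)$-exact complex in $\C$ can be deformed into any pull-back generator.

\begin{lemma}\label{deform}
Let $\W$ be a pull-back generator for $\C$, and let $T$ be a $\Hom_\A(-,\C)$-exact complex in $\C$. Then there is a chain map $e\colon T\to T$, homotopic to the identity, such that each $e_n$ factors through an object of $\W$.
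\end{lemma}

\begin{proof}
The assumption on $T$ says:
\begin{equation}\label{star}
\text{if $C\in\C$ and $g\colon T_i\to C$ satisfies $gd_{i+1}=0$, then $g$ factors through $d_i$.}
\end{equation}
Fix $n$ and choose $p_n\colon W_n\to T_n$ as in Definition \ref{pbgen}. The pull-back $L$ of $p_n$ and $d_{n+1}$ lies in $\C$. Its projections $\alpha\colon L\to W_n$ and $\beta\colon L\to T_{n+1}$ satisfy $p_n\alpha=d_{n+1}\beta$. Define $\lambda\colon T_{n+2}\to L$ by $\alpha\lambda=0$ and $\beta\lambda=d_{n+2}$. Then $\lambda d_{n+3}=0$, so by (\ref{star}) we have $\lambda=ud_{n+2}$ for some $u\colon T_{n+1}\to L$.

Both $\alpha u$ and $1-\beta u$ vanish after composition with $d_{n+2}$. By (\ref{star}) there are $v_n\colon T_n\to W_n$ and $h_n\colon T_n\to T_{n+1}$ with
$$\alpha u=v_nd_{n+1}\quad\text{and}\quad1-\beta u=h_nd_{n+1}.$$
It follows that $p_nv_nd_{n+1}=d_{n+1}\beta u=d_{n+1}-d_{n+1}h_nd_{n+1}$. In other words, $(1-d_{n+1}h_n-p_nv_n)d_{n+1}=0$. Using (\ref{star}) once more, we find $k_{n-1}\colon T_{n-1}\to T_n$ with
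$$1-d_{n+1}h_n-p_nv_n=k_{n-1}d_n.$$

Make these choices for all $n$, and put $f=1-dh-hd$. This is a chain map homotopic to the identity, and
$$f_n=p_nv_n+(k_{n-1}-h_{n-1})d_n.$$
Consequently $d_nf_n=f_{n-1}d_n=p_{n-1}v_{n-1}d_n$. Therefore
$$f_n^2=p_nv_nf_n+(k_{n-1}-h_{n-1})p_{n-1}v_{n-1}d_n,$$
which factors through $W_n\oplus W_{n-1}$. So $e=f^2$ has the required properties.
\end{proof}

For a family of objects $A=(A_n)_{n\in\mathbb Z}$, let $D(A)$ be the contractible complex with $D(A)_n=A_n\oplus A_{n-1}$ and differential $(x,x')\mapsto(x',0)$. Note that $Z_n(D(A))=A_n$.

The next lemma is an algebraic form of Mather's trick for finitely dominated spaces \cite{M}; compare also \cite{R}. In our setting the objects $P_n$ do not form a complex, so we give a direct proof.

\begin{lemma}\label{mather}
Let $T$ be a complex, and let $e\colon T\to T$ be a chain map homotopic to the identity. Suppose that $e_n=b_na_n$ with $a_n\colon T_n\to P_n$ and $b_n\colon P_n\to T_n$. Then there are a complex $Q$ with $Q_n\cong P_n\oplus P_{n-1}$ and an isomorphism of complexes
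\begin{equation}\label{iso}
T\oplus\Sigma T\oplus D(P)\cong Q\oplus D(T).
\end{equation}
\end{lemma}

\begin{proof}
The chain map $u=1-e$ is null-homotopic, so $\Cone(u)\cong T\oplus\Sigma T$. Put $Y=\Cone(u)\oplus D(P)$. Thus $Y_n=T_n\oplus T_{n-1}\oplus P_n\oplus P_{n-1}$, with differential
$$\partial(t,t',w,w')=(dt+ut',\,-dt',\,w',\,0).$$
Define $j\colon D(T)\to Y$ by
$$j(x,x')=(ux,\;x'-dx,\;ax,\;ax').$$
Since $du=ud$, we have $\partial j(x,x')=(ux',-dx',ax',0)=j(x',0)$. So $j$ is a chain map. Define $r_n\colon Y_n\to D(T)_n$ by
$$r_n(t,t',w,w')=\bigl(t+bw,\;t'+d(t+bw)\bigr).$$
Since $u+ba=1$, we have $r_nj_n=1$. The morphism $(w,w')\mapsto(-bw,0,w,w')$ identifies $P_n\oplus P_{n-1}$ with $\Ker r_n$.

Hence the cokernel $Q$ of $j$ has the stated terms, and $0\to D(T)\to Y\to Q\to0$ is degreewise split. Such a sequence is classified by the homotopy class of a chain map $Q\to\Sigma D(T)$. Since $D(T)$ is contractible, the sequence splits as a sequence of complexes.
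\end{proof}

\begin{theorem}\label{homotopy}
Let $T$ be a complex in $\C$. Assume that either

{\rm(a)} $\W$ is a pull-back generator for $\C$ and $T$ is $\Hom_\A(-,\C)$-exact, or

{\rm(b)} $\W$ is a push-out cogenerator for $\C$ and $T$ is $\Hom_\A(\C,-)$-exact.

\noindent Then there is an isomorphism {\rm(\ref{iso})} in which all $P_n$ and $Q_n$ lie in $\W$. In particular, $T\oplus\Sigma T$ is homotopy equivalent to a complex in $\W$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{deform} or its dual, and then Lemma \ref{mather}.
\end{proof}

\begin{theorem}\label{reduction}
Let $\W$ be a pull-back generator or a push-out cogenerator for $\C$. Then
$$\G(\C)=\add\bigl(\C\oplus\G_\C(\W)\bigr).$$
If $\C$ is closed under direct summands, then $\G(\C)=\C$ if and only if $\G_\C(\W)\subseteq\C$. This is the case whenever $\G(\W)\subseteq\C$.
\end{theorem}

\begin{proof}
The inclusion $\supseteq$ follows from Corollary \ref{known}(1). Conversely, let $M\cong Z_0(T)$ for a complete $\C$-resolution $T$, and take $P$ and $Q$ from Theorem \ref{homotopy}. The complex $Q$ is homotopy equivalent to $T\oplus\Sigma T$, so it is exact and $\C$-biexact. Hence $Z_0(Q)\in\G_\C(\W)$. Taking cycles in (\ref{iso}) gives
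$$M\oplus Z_{-1}(T)\oplus P_0\cong Z_0(Q)\oplus T_0.$$
This proves the equality, and the other assertions follow from it.
\end{proof}

By Lemma \ref{gens}(2), the theorem applies when $\C=\G(\W)$, and it then gives $\G(\G(\W))=\G(\W)$. Lemma \ref{gens}(1) provides many further cases. Recall that a subcategory is \emph{resolving} if it contains the projective objects and is closed under extensions, kernels of epimorphisms and direct summands.

\begin{corollary}\label{resolving}
Suppose that $\A$ has enough projectives, and let $\C$ be resolving. Then $\G(\C)$ is resolving. Its objects are the direct summands of the objects $C\oplus N$, where $C\in\C$ and $N$ is a cycle of an exact $\C$-biexact complex of projectives. In particular, if $\C$ contains the Gorenstein projective objects, then $\G(\C)=\C$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{closure} and Corollary \ref{known}(1). The projective objects form a generator for $\C$, so the rest follows from Lemma \ref{gens}(1) and Theorem \ref{reduction}.
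\end{proof}

The next two examples show that Theorems \ref{homotopy} and \ref{reduction} are sharp. The first shows that an arbitrary generator does not suffice, even if it consists of projective objects.

\begin{example}
In the category of finitely generated abelian groups, let $\W=\add\mathbb Z$ and $\C=\add(\mathbb Z\oplus\mathbb Z/4)$. Then $\W$ is a generator for $\C$, and $\G(\W)=\W$. The complex $\cdots\xrightarrow{2}\mathbb Z/4\xrightarrow{2}\mathbb Z/4\xrightarrow{2}\cdots$ is a complete $\C$-resolution. So $\mathbb Z/2$ lies in $\G(\C)$ but not in $\add(\C\oplus\G(\W))=\C$.
\end{example}

The second shows that passing to direct summands is unavoidable, and that $T\oplus\Sigma T$ cannot be replaced by $T$.

\begin{example}\label{nodes}
Let $k$ be a field, $f=y$, $g=y-x(x-1)$ and $R=k[x,y]/(fg)$. This is a reduced connected Gorenstein ring of dimension one. Its two components meet at the maximal ideals $\m=(x,y)$ and $\n=(x-1,y)$. Let $\A=\fmod R$, and let $\C$ consist of the modules that are locally free at every maximal ideal other than $\m$. Then $\C$ is resolving, and the category $\W=\proj R$ of finitely generated projective modules is a generator for it.

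The ideal $\n$ is a maximal Cohen--Macaulay module, so it has a complete $\W$-resolution $P$. At a maximal ideal other than $\n$, the localization of $P$ is a complete projective resolution of a free module, hence contractible. At $\n$, every $C\in\C$ is free. So $\Hom_R(C,P)$ and $\Hom_R(P,C)$ are exact locally, hence exact. Thus $\n\in\G_\C(\W)$, while clearly $\m\in\C$.

We have $\m+\n=R$ and $\m\cap\n=fR\oplus gR\cong R/gR\oplus R/fR$. Therefore
$$\m\oplus\n\cong R\oplus R/gR\oplus R/fR,$$
and so $M=R/fR$ lies in $\G(\C)$.

For $A\in\fmod R$, let $\delta(A)$ be the rank of $A$ at the minimal prime $fR$ minus its rank at $gR$. Then $\delta(M)=1$, whereas $\delta(A)=0$ if $A$ is locally free at $\m$ or at $\n$. So $\delta$ vanishes on $\C$. It also vanishes on $\G_\C(\W)$: since $R/\m\in\C$, each $N\in\G_\C(\W)$ satisfies $\Ext^1_R(N,R/\m)=0$, so $N_\m$ is free. Consequently there is no isomorphism
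$$M\oplus C\cong N\oplus C'\qquad\text{with }C,C'\in\C\text{ and }N\in\G_\C(\W).$$
Homotopy equivalent complexes in $\C$ become isomorphic after adding contractible complexes in $\C$, whose cycles lie in $\C$. Hence no complete $\C$-resolution of $M$ is homotopy equivalent to a complex in $\W$.
\end{example}

\section{The core and flat modules}

In this section $\C$ is closed under extensions and direct summands. Put
$$\C^\circ=\{A\in\A\mid\Ext^1_\A(A,\C)=0=\Ext^1_\A(\C,A)\},$$
so that the core of $\C$ is $\omega(\C)=\C\cap\C^\circ$. An exact complex in $\omega(\C)$ is $\C$-biexact if and only if its cycles lie in $\C^\circ$. The following theorem thus says that, in the presence of covers, the orthogonality assumed in \cite{SSW} holds automatically in degree one, once summands from $\C$ are split off.

\begin{theorem}\label{core}
Assume that every object of $\G(\C)$ has a $\C$-cover, or that every object of $\G(\C)$ has a $\C$-envelope. Then
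$$\G(\C)=\C\oplus\G_\C(\omega(\C)).$$
\end{theorem}

\begin{proof}
The inclusion $\supseteq$ is clear, and by duality we may assume that covers exist. Let $T$ be a complete $\C$-resolution, and write $Z_n=Z_n(T)$. We show that $Z_0\in\C\oplus\G_\C(\omega(\C))$.

\emph{Step 1. Passing to a minimal complex.}
The epimorphism $\pi_n\colon T_n\to Z_{n-1}$ is a $\C$-precover. So $\pi_n$ and a $\C$-cover of $Z_{n-1}$ factor through each other. By minimality of the cover, $T_n=C_n\oplus K_n$, where $\pi_n$ vanishes on $K_n$ and restricts to a $\C$-cover $\gamma_n\colon C_n\to Z_{n-1}$. Thus
$$Z_n=N_n\oplus K_n,\qquad\text{where }N_n=\Ker\gamma_n\text{ and }K_n\in\C.$$
The inclusion $K_{n-1}\to Z_{n-1}$ lifts along $\gamma_n$. Hence $C_n\cong W_n\oplus K_{n-1}$ with $W_n=\gamma_n^{-1}(N_{n-1})\in\C$, and $\gamma_n$ is the direct sum of a morphism $\rho_n\colon W_n\to N_{n-1}$ and the identity of $K_{n-1}$. The exact sequence
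\begin{equation}\label{min}
0\to N_n\xrightarrow{i_n}W_n\xrightarrow{\rho_n}N_{n-1}\to0
\end{equation}
is a direct summand of $0\to Z_n\to T_n\to Z_{n-1}\to0$, so it is $\C$-biexact. Moreover $\rho_n$ is right minimal, being a direct summand of $\gamma_n$.

The sequences (\ref{min}) splice to a complete $\C$-resolution with cycles $N_n$. It now suffices to prove $N_n\in\C^\circ$ for all $n$. Indeed, then $W_n\in\omega(\C)$ by (\ref{min}), and $Z_0=K_0\oplus N_0$ is the required decomposition.

\emph{Step 2. If an endomorphism $g$ of $N_n$ factors through an object of $\C$, then $1-g$ is invertible.}
Since (\ref{min}) is $\Hom_\A(-,\C)$-exact, $g=si_n$ for some $s\colon W_n\to N_n$. We have $\rho_n(1-i_ns)=\rho_n$, so $1-i_ns$ is invertible. Then $1+s(1-i_ns)^{-1}i_n$ is the inverse of $1-si_n$.

\emph{Step 3. Orthogonality.}
Let $0\to C\to E\xrightarrow{q}N_n\to0$ be exact with $C\in\C$, and write $\rho=\rho_{n+1}$. The pull-back $L$ of $q$ and $\rho$ is an extension of $W_{n+1}$ by $C$, so $L\in\C$. Therefore $(0,i_{n+1})\colon N_{n+1}\to L$ extends to a morphism $(u_1,u_2)\colon W_{n+1}\to L$.

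Both $u_1$ and $1-u_2$ vanish on $N_{n+1}$. So $u_1=t\rho$ and $1-u_2=s\rho$ for some $t\colon N_n\to E$ and $s\colon N_n\to W_{n+1}$. From $qu_1=\rho u_2$ we get $qt\rho=\rho-\rho s\rho$, and hence $qt=1-\rho s$. By Step 2, $qt$ is invertible, so $q$ splits. Thus $\Ext^1_\A(N_n,\C)=0$.

The conclusion of Step 2 is self-dual, and the sequences (\ref{min}) are $\C$-biexact. So the dual argument gives $\Ext^1_\A(\C,N_n)=0$. This last vanishing is also an instance of Wakamatsu's lemma \cite[Lemma 2.1.1]{X}.
\end{proof}

\begin{remark}\label{covers}
Every object of $\G(\C)$ has a $\C$-precover by (\ref{std}). Hence the hypothesis of Theorem \ref{core} holds in the following two cases.

(1) $\A$ is the category of finitely generated modules over an Artin algebra. Here every morphism restricts to a right minimal one on a direct summand of its source and vanishes on a complement \cite[Theorem I.2.2]{ARS}.

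(2) $\A=\Mod R$ for a ring $R$, and $\C$ is closed under direct limits. Here every module with a $\C$-precover has a $\C$-cover, by a theorem of Enochs \cite[Theorem 2.2.8]{X}.
\end{remark}

The following example completes the proof of Theorem \ref{D}.

\begin{example}
Let $R$, $\C$ and $M$ be as in Example \ref{nodes}, and let $W\in\omega(\C)$. The syzygies of $W$ lie in $\C$, so $W$ is projective. Since $\Ext^1_R(R/\m,W)=0$ and $R_\m$ has depth one, $W_\m=0$. As $R$ is connected, $W=0$. Thus $\omega(\C)=0$ and $\add(\C\oplus\G_\C(\omega(\C)))=\C$. However, $M\in\G(\C)$ and $M\notin\C$.
\end{example}

We finish by computing $\G(\F)$, where $\F$ is the category of flat left modules over a ring $R$. This category should not be confused with that of the Gorenstein flat modules, which is defined with tensor functors. A module $A$ is \emph{cotorsion} if $\Ext^1_R(\F,A)=0$. We use two known results.

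\begin{itemize}
\item Over any ring, the cycles of an exact complex of cotorsion modules are cotorsion (Bazzoni, Cort\'es-Izurdiaga and Estrada \cite{BCE}).
\item Over a commutative Noetherian ring, a module is flat and cotorsion if and only if it is a product $\prod_\p T_\p$, taken over the prime ideals, where $T_\p$ is the $\p$-adic completion of a free $R_\p$-module (Enochs; see \cite[Theorem 5.3.28]{EJ2}).
\end{itemize}

\begin{corollary}\label{anyring}
Over any ring, a module lies in $\G(\F)$ if and only if it is isomorphic to $F\oplus N$, where $F$ is flat and $N$ is a cycle of an exact $\Hom_R(-,\F)$-exact complex of projective cotorsion modules.
\end{corollary}

\begin{proof}
Theorem \ref{core} applies by Remark \ref{covers}(2). The syzygies of a flat module are flat, so a flat module $P$ with $\Ext^1_R(P,\F)=0$ is projective. Hence $\omega(\F)$ consists of the projective cotorsion modules. An exact complex of such modules has cotorsion cycles, so it is automatically $\Hom_R(\F,-)$-exact.
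\end{proof}

A commutative Noetherian ring is a finite product of connected rings, so the next theorem covers all such rings. Recall that $\G(\proj R)$ is the category of finitely generated modules of G-dimension zero.

\begin{theorem}\label{flat}
Let $R$ be a connected commutative Noetherian ring.

{\rm(1)} If $R$ is Artinian, then $\G(\F)$ is the category of Gorenstein projective modules.

{\rm(2)} If $R$ is complete local and not Artinian, then $\G(\F)=\F\oplus\G(\proj R)$.

{\rm(3)} If $R$ is not a complete local ring, then $\G(\F)=\F$.
\end{theorem}

\begin{proof}
(1) Over an Artinian ring, flat modules are projective.

(3) By Corollary \ref{anyring} it suffices to show that $R$ is complete local if there is a projective cotorsion module $P\ne0$. The trace ideal of $P$ is nonzero, idempotent and finitely generated. So it is generated by a nonzero idempotent, and equals $R$ by connectedness. Hence $R$ is a direct summand of some $P^n$, and $R$ is cotorsion.

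Thus $R\cong\prod_\p T_\p$. Since $R$ is indecomposable, $R\cong T_\p$ for a single prime $\p$. Every element outside $\p$ acts bijectively on this module, so $R$ is local with maximal ideal $\p$. It is $\p$-adically complete because $T_\p$ is.

(2) Let $\m$ be the maximal ideal. Projective modules are free, and those of finite rank are cotorsion. Suppose that a free module of infinite rank is cotorsion; then so is $R^{(\mathbb N)}$. For $x\in\m$, the flat module $R_x$ has a presentation
$$0\to R^{(\mathbb N)}\to R^{(\mathbb N)}\to R_x\to0,$$
which must split. So $R_x$ is free. Since $\m R_x=R_x$, we get $R_x=0$, that is, $x$ is nilpotent. Then $R$ is Artinian, contrary to the assumption.

Therefore $\omega(\F)=\proj R$. For a complex $T$ in $\proj R$ and $F\in\F$, we have $\Hom_R(T,F)\cong\Hom_R(T,R)\otimes_RF$. So $T$ is $\Hom_R(-,\F)$-exact if and only if $\Hom_R(T,R)$ is exact. The assertion follows from Corollary \ref{anyring}.
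\end{proof}

\begin{remark}
Let $R$ be a singular Gorenstein local ring of positive dimension. Then $R$ has a non-free module of G-dimension zero. By Theorem \ref{flat}, $\G(\F)\ne\F$ if and only if $R$ is complete. So for such rings the Gorenstein category of the flat modules detects completeness.
\end{remark}

\end{document}
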